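# Learning arbitrary attractors with a symmetric Hebbian rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** A high-dimensional random network that is driven periodically under Hebbian plasticity can keep oscillating after drive and plasticity stop. This was recently found numerically. We prove that the same network, with the same rule, can learn any low-dimensional dynamics. For every strength and timescale of plasticity, and every smooth flow on a compact manifold, some periodic stimulus leaves the frozen network with an attracting copy of that flow, to any accuracy and up to a constant rescaling of time. The stimulus uses no error feedback and does not depend on the realization of the couplings. The result holds at large finite size and for all times. It follows from an explicit formula for the vector field learned under a strong drive. For a sinusoidal drive, this formula gives the period of the learned cycle and the boundary between the limit cycle and fixed point phases.

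**Introduction –** Much of the structured activity that neural circuits produce on their own is learned. The simplest local mechanism, the Hebb rule, adds a symmetric matrix to the connectivity. Such a matrix alone generates gradient dynamics, so the rule is usually associated with static memories. Dynamic memories are attributed instead to temporally asymmetric rules or to supervised algorithms.

Fournier, Spallanzani and Urbani [1] showed that this division is too strict. They drove a chaotic random network with a sinusoid under Hebbian plasticity, then removed the drive and froze the synapses. By integrating the dynamical mean field theory (DMFT) equations and simulating finite networks, they found a phase in which the network settles on a limit cycle. They left open how this phase depends on the parameters, whether a prescribed cycle can be learned, and what more complex stimuli can teach.

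Here we answer these questions for strong drives. We derive the vector field that a periodic stimulus imprints (Theorem 1). We invert this relation to show that any flow can be learned (Theorem 2). Finally, we solve the sinusoidal case (Theorem 3). All results are analytical, and the proofs are in the End Matter.

**Related literature –** Chaos in random networks, its suppression by periodic inputs and its freezing by plasticity were described in [2], [3] and [4]. The Gaussian models used here were developed in [5]. Besides [1], the closest work is that of Wakhloo, Clark and Abbott [6]. They found transient oscillations after stimulation under ongoing plasticity, traced them to complex outlier eigenvalues, and used this mechanism to shape the oscillations. The idea that correlations between low-rank and random connectivity produce rotation is due to them and to Schuessler et al. [7]. Theorem 1 is a non-linear counterpart of it.

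Recurrent networks are known to approximate arbitrary dynamics when their weights are chosen freely [8], and FORCE learning finds suitable weights from an error signal [9]. Sequences and dynamic attractors can also be stored through asymmetric couplings or transmission delays [10]. In our setting the learned matrix is symmetric, the rule is fixed, and only the input can be chosen.

**The model –** We take the model of [1], with the state divided by $\sqrt N$ so that $|x|^2$ is the mean square activity:

$$
\dot x=-\hat\mu(|x|^2)\,x+r(x)+Ax+h(t),\qquad p\,\dot A=-A+k\,xx^{T}. \tag{1}
$$

Initially $A=0$ and $|x|$ is bounded independently of $N$. The force $r$ is a centered Gaussian field with

$$
\mathbb E[r_i(x)r_j(y)]=\frac{\delta_{ij}}N\,G(x\cdot y),\qquad G(z)=\sum_{j=1}^d\gamma_jz^j . \tag{2}
$$

We assume that $G$ and $\hat\mu$ are polynomials with non-negative coefficients. Their degrees $d$ and $\ell$ satisfy $\ell\ge2$ and $2\ell>d-1$, so that confinement dominates both the plastic and the random force. The chaotic network of [1] has $d=\ell=2$, with $\gamma_1=g^2g_1^2$, $\gamma_2=2g^2g_2^2$ and $\hat\mu(z)=1+z+z^2$.

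**The learning protocol –** The input lies in a subspace $E$ of fixed dimension $D\ge2$, chosen independently of $r$. We identify $E$ with $\mathbb R^D$ and write $\Pi$ for the projector on it. A *loop* is a smooth periodic curve $s(\tau)\in E$ with $\frac12\le|s|\le2$.

*Stimulation phase –* Choose a loop and an activity level $C$. Set $\Lambda=\hat\mu(C)$ and $X(t)=\sqrt C\,s(\Lambda t)$. We apply the periodic input that would produce $X$ if $r$ were absent:

$$
h(t)=\dot X+\hat\mu(|X|^2)X-\frac kp\int_{-\infty}^t dt'\,e^{-(t-t')/p}\,\big(X(t')\cdot X(t)\big)X(t'). \tag{3}
$$

An error in $h$ is allowed if it lies in $E$, has the same period, is independent of $r$ and vanishes as $N\to\infty$. The input stops at a time $T_{\rm st}$ equal to a whole number of periods.

*Memorization phase –* At $T_{\rm ht}\ge T_{\rm st}$ the matrix $A$ is frozen. The network then runs autonomously from the *halting state* $x(T_{\rm ht})$.

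"With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$, $T_{\rm st}\to\infty$ and $T_{\rm ht}-T_{\rm st}\to0$, at arbitrary relative rates and with everything else fixed. Thus neither the required training time nor the tolerated delay depends on $N$.

**Control parameters –** Define the synaptic gain $a$, the activity $C_*$ that it sustains, and a rate $\lambda$ by

$$
a=\frac{kC}D=\hat\mu(C_*),\qquad Q=\sqrt{CC_*},\qquad \lambda=\frac{D\,G(Q)}{Q\Lambda}. \tag{4}
$$

The synapses average a function of the past as $\langle u\rangle=(p\Lambda)^{-1}\int_{-\infty}^0e^{\tau/(p\Lambda)}u(\tau)\,d\tau$. An overline denotes the plain average over a period. The covariance stored at the end of training and its anisotropy are

$$
\Sigma=D\langle ss^T\rangle,\qquad \delta=\|\Sigma-1\| .
$$

At activity $c$, the ratio of random force to confinement is $\epsilon(c)=\sqrt{G(c)/c}\,/\hat\mu(c)$. Our small parameter is

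$$
\zeta=\kappa+\delta+\epsilon_*^2+\epsilon/\epsilon_*,\qquad \kappa=kC/\Lambda,\quad \epsilon=\epsilon(C),\quad \epsilon_*=\epsilon(C_*). \tag{5}
$$

For any fixed network and any fixed $k$, all terms of $\zeta$ other than $\delta$ vanish as $C\to\infty$. The couplings $\gamma_j$ need not be small.

**The learned dynamics –** For a unit vector $n\in E$, let $\mathsf P_nv=v-(n\cdot v)n$.

**Theorem 1.** *There are constants $K,\zeta_0>0$, depending only on $G,\hat\mu,D$, such that the following holds w.h.p. if $C,C_*\ge1$ and $\zeta\le\zeta_0$.*

*(i) The driven system has a periodic solution that attracts every initial state exponentially.*

*(ii) The frozen network has an invariant sphere $\{\sqrt{C_*}\,y(n):|n|=1\}$ with $\|y(n)-n\|_{C^1}\le K\zeta^{1/4}$. Every trajectory starting near it converges exponentially to a trajectory on it. So does the trajectory of the halting state, and its limiting trajectory starts within $K\zeta^{1/4}$ of $n=s(0)/|s(0)|$.*

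*(iii) The motion on the sphere is*

$$
\dot n=\mathsf P_n\big[a\,\Sigma n+\lambda f(n)\big]+\mathcal E(n), \tag{6}
$$

$$
f(n)=\Big\langle s(\tau)\int_{-\infty}^{\tau}d\sigma\,R(\tau,\sigma)\,\frac{G(Q\,s(\sigma)\cdot n)}{G(Q)}\Big\rangle , \tag{7}
$$

*where $R(\tau,\sigma)=\exp[-\Lambda^{-1}\int_\sigma^\tau\hat\mu(C|s|^2)]$, $\|\mathcal E\|_{C^0}\le K\lambda\zeta$ and $\|\mathcal E\|_{C^1}\le K\lambda\sqrt\zeta$.*

The first term in (6) is the usual Hebbian pull towards the leading principal component. The second depends on the order of events. For $|s|=1$ and $p\Lambda\to\infty$ it becomes

$$
f(n)=\frac{\overline{\hat s\;G(Q\,s\cdot n)}}{G(Q)},\qquad \hat s(\tau)=\int_0^\infty du\,e^{-u}s(\tau+u). \tag{8}
$$

The network compares its state with each past stimulus through the kernel $G$, and moves towards what followed that stimulus. The reason is that, during training, the random force leaves a trace of the recent past in the activity. The Hebb rule binds this trace to the present input, and during recall the same force recreates the trace.

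**Arbitrary attractors –** Our main result is that (7) can be made to reproduce any dynamics.

**Theorem 2.** *Let $d\ge2$ and fix any $k,p>0$. Let $\mathcal M\subset\mathbb R^\nu$ be a smooth compact manifold without boundary, not necessarily connected. Let $F$ be a smooth vector field on $\mathcal M$, and let $\theta>0$. Then there are a dimension $D$, a periodic input (3), a linear readout $L:\mathbb R^D\to\mathbb R^\nu$ and a rate $\lambda_*>0$, all independent of $N$ and of the realization of $r$, such that w.h.p.:*

*(i) The frozen network has an exponentially attracting invariant manifold $\iota(\mathcal M)$, where $\iota$ is a $C^1$ embedding. The halting state lies in its basin.*

*(ii) The readout satisfies $\|L\Pi\iota-\mathrm{id}\|_{C^1}\le\theta$.*

*(iii) The motion $x=\iota(\xi)$ on this manifold obeys $\dot\xi=\lambda_*\tilde F(\xi)$, with $\|\tilde F-F\|_{C^1}\le\theta$.*

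*If $k$ may be chosen too, one can prescribe any sufficiently large activity $C_*$, and then any sufficiently small rate $\lambda_*$.*

The theorem applies in particular to the network of [1], with its value $p=15$ and any $k>0$. Three choices of $\mathcal M$ show its range.

- A closed curve gives a stable limit cycle with a prescribed waveform. Every smooth periodic signal is a coordinate of such a curve, after appending the sine and cosine of its phase. With $k$ adjustable, frequency and amplitude are prescribed as well, within the stated range.
- Several disjoint closed curves give any finite number of coexisting rhythms, with prescribed waveforms and period ratios, from one training session.
- An Anosov flow gives a chaotic attractor with the orbit structure of the target, since such flows are structurally stable.

The condition $d\ge2$ is necessary. For $d=1$ the frozen network is $\dot x=-\hat\mu(|x|^2)x+Wx$ for some matrix $W$. An exponentially stable fixed point $x\neq0$ must be an eigenvector for a simple dominant eigenvalue equal to $\hat\mu(|x|^2)$, and the origin is then unstable. So there are at most two such stable points, and a target made of three points cannot be learned.

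**Phase boundary for a sinusoidal drive –** The input of [1] is $h_i=IN^{-1/2}\cos(\omega t+\theta_i)$ with independent uniform phases. Up to an error that vanishes as $N\to\infty$, it is a vector of length $I/\sqrt2$ rotating in a plane. It therefore has the form (3) with $E=\mathbb C$, $s(\tau)=e^{i\omega\tau/\Lambda}$ and

$$
I^2=2C\,\Big|\Lambda+i\omega-a-\frac{a}{1+2ip\omega}\Big|^2 . \tag{9}
$$

**Theorem 3.** *Let $d=2$ and $\gamma_1>0$. Let $C\to\infty$ at fixed $k$ and fixed $\omega/\Lambda>0$, with $p$ chosen so that*

$$
\frac{kI^2}{8p\gamma_1\omega^2}\to\chi\in[0,\infty). \tag{10}
$$

*For each large enough $C$, the following holds w.h.p. If $\chi>1$, the frozen network converges to a fixed point. If $\chi<1$, it converges to an exponentially stable limit cycle with*

$$
\frac{2\pi}{T^*}=\frac{\gamma_1\,\omega}{\Lambda^2+\omega^2}\sqrt{1-\chi^2},\qquad \hat\mu(|x|^2)=\frac{kC}2, \tag{11}
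$$

*up to relative errors that vanish as $C\to\infty$.*

In this regime the limit cycle phase ends on the surface $kI^2=8p\,g^2g_1^2\,\omega^2$, where the period in (11) diverges as an inverse square root. Synapses with a finite memory overweight the last phase of the stimulus, and beyond this surface the resulting anisotropy pins the rotation. The stimuli of Theorem 2 cancel the anisotropy exactly, which is why they work for every $p$.

**Discussion –** In a non-linear random network, a symmetric Hebb rule suffices to learn any low-dimensional flow. The limit cycles of [1] are the simplest instance of this capacity.

The results have limits. They require a strong drive, so they do not locate the phase boundaries found in [1] at moderate $I$. The replay speed is not free: for $d=\ell=2$ and fixed $k$ it scales as $C^{-5/4}$. The stimulus must keep $a\delta$ small compared with $\lambda$, and we have not estimated the required $N$. Finally, the proof uses the Gaussian structure (2) and does not cover the rate model of [2].

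# End Matter

## I. The random force along trajectories

Constants $K$ and $O(\cdot)$ depend only on $G,\hat\mu,D$. A term $o(1)$ tends to zero in probability in the limit that defines "w.h.p.", so it can be absorbed in any fixed positive error bound.

We can write $r(x)=N^{-1/2}\sum_j\sqrt{\gamma_j}\,J^{(j)}[x,\dots,x]$, where the tensors $J^{(j)}$ have independent standard Gaussian entries. The multilinear norm of $J^{(j)}$ is at most twice its maximum over a product of $1/(2j+2)$-nets of the unit sphere. This is a maximum of $e^{O(N)}$ standard Gaussians, hence $O(\sqrt N)$ w.h.p. We work on this event. For $c\ge1$ define

$$
m_c(z)=\frac{\hat\mu(cz)}{\hat\mu(c)},\qquad \rho_c(x)=\frac{r(\sqrt c\,x)}{\sqrt c\,\hat\mu(c)} .
$$

Then, uniformly in $N$,

$$
\|\nabla^j\rho_c(x)\|\le K\epsilon(c)(1+|x|)^{d-j}. \tag{12}
$$

We write $m,\rho$ for $c=C$ and $m_*,\rho_*$ for $c=C_*$. Since $\epsilon(c)\asymp c^{(d-1)/2-\ell}$, a small $\zeta$ forces $C_*$ and $C/C_*$ to be large. The coefficients of $m$ and $m_*$ are then close to those of $z^\ell$. Both functions are increasing, are at least $z^\ell/2$, and equal one at $z=1$.

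Call a random set $\mathcal X$ in a ball of fixed radius *reachable* if, for every $\theta>0$, there is a procedure with the following properties. It evaluates $r$ at a number of points independent of $N$. It chooses each point using only $E$, $h$ and the earlier values. W.h.p., every point of $\mathcal X$ is within $\theta$ of an evaluation point. Finite unions of reachable sets are reachable.

**Lemma 1.** *Uniformly over $x,y$ in a reachable set, $r(x)\cdot r(y)=G(x\cdot y)+o(1)$ and $\Pi r(x)=o(1)$.*

*Proof.* We use sequential Gaussian conditioning, as in [11]. Write $r(x)=W\Phi(x)$, where $\Phi(x)=\bigoplus_j\sqrt{\gamma_j}\,x^{\otimes j}$ and $W$ has independent $\mathcal N(0,1/N)$ entries. Note that $\Phi(x)\cdot\Phi(y)=G(x\cdot y)$.

Apply Gram–Schmidt to the vectors $\Phi$ of the successive evaluation points, adding an arbitrary new orthogonal direction whenever one is linearly dependent on the earlier ones. Each resulting unit vector $u_i$ is determined by $Wu_1,\dots,Wu_{i-1}$. Given these, $W$ keeps its original law on the orthogonal complement of $u_1,\dots,u_{i-1}$. The vectors $Wu_i$ are therefore independent, with independent $\mathcal N(0,1/N)$ entries.

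Their Gram matrix tends to the identity and their projections on $E$ tend to zero. This proves the claim at the evaluation points. By (12) it extends to $\mathcal X$ with an error proportional to $\theta$, which is arbitrary. ∎

## II. The stimulation phase

Measure $x$ in units of $\sqrt C$, set $\tau=\Lambda t$ and write $A=kCM$. With $\tilde h$ the rescaled input, (1) becomes

$$
x'=-m(|x|^2)x+\rho(x)+\kappa Mx+\tilde h,\qquad p\Lambda M'=-M+xx^T. \tag{13}
$$

By (3), the system without $\rho$ has the periodic solution $(s,S)$, where $S$ is the exponentially filtered $ss^T$. Since $m$ is increasing,

$$
(x-y)\cdot\big(m(|x|^2)x-m(|y|^2)y\big)\ge\tfrac12\big[m(|x|^2)+m(|y|^2)\big]|x-y|^2. \tag{14}
$$

*Existence of a periodic solution.* Let $e=x-s$, $\Delta=M-S$ and $c_0=4^{-\ell-1}$, and use the Frobenius norm for $\Delta$. While $|e|\le\frac14$, (12) and (14) give

$$
|e|'\le-c_0|e|+K\epsilon+K\kappa(|e|+\|\Delta\|),\qquad p\Lambda\|\Delta\|'\le-\|\Delta\|+5|e| .
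$$

For small $\kappa$, the compact convex set $\{|e|\le2K\epsilon/c_0,\ \|\Delta\|\le12K\epsilon/c_0\}$ is forward invariant. Brouwer's theorem, applied to the period map, gives a periodic solution $(x,M)$ in it.

*Global attraction.* Let $(x+e,M+\Delta)$ now be any other solution with $\Delta$ symmetric. Put $\tilde x=x+e$ and $V=|e|^2+\kappa p\Lambda\|\Delta\|^2$. The plastic terms contribute

$$
\kappa\big[e\cdot Me+e\cdot\Delta(2\tilde x+x)-\|\Delta\|^2\big]
$$

to $V'/2$. Young's inequality, (12) and (14) then yield

$$
\tfrac12V'\le-\Big[\tfrac12m(\tfrac1{16})+\tfrac14|\tilde x|^{2\ell}-K\epsilon(1+|\tilde x|)^{d-1}-K\kappa(1+|\tilde x|)^2\Big]|e|^2-\tfrac\kappa2\|\Delta\|^2 .
$$

For small $\epsilon$ and $\kappa$ the bracket is bounded below by a positive constant. So $V$ decays exponentially at a rate independent of $N$. This proves Theorem 1(i).

From now on $x(\tau)$ denotes the periodic solution. Its orbit is reachable: start from $(s(0),S(0))$ and run an Euler scheme with a small step for a long time. By (12) and the decay of $V$, neither choice depends on $N$.

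*Shape of the orbit.* Split $x=v+w$ with $v=\Pi x$. We have $w=O(\epsilon)$, hence $(1-\Pi)M=O(\epsilon)$. Lemma 1 gives $\Pi\rho(x)=o(1)$. Projecting (13) on $E$,

$$
v'=-m(|v|^2)v+\kappa\,\Pi M\Pi\,v+\tilde h+O(\epsilon^2).
$$

Here $\|\Pi M\Pi-S\|\le5\sup|v-s|$. At a maximum of $|v-s|$, (14) gives $(c_0-K\kappa)\sup|v-s|\le K\epsilon^2$. The other component then obeys $w'=-m(|s|^2)w+\rho(x)+O(\epsilon(\kappa+\epsilon^2))$. Therefore

$$
v=s+O(\epsilon^2),\qquad w(\tau)=\int_{-\infty}^\tau d\sigma\,R(\tau,\sigma)\rho(x(\sigma))+O\big(\epsilon(\kappa+\epsilon^2)\big). \tag{15}
$$

## III. The memorization phase

*The frozen matrix.* Let $B=A(T_{\rm ht})/a=D\langle xx^T\rangle+o(1)$. By (15), its blocks on $E\oplus E^\perp$ are

$$
B_{11}=\Sigma+O(\epsilon^2),\qquad B_{21}=D\langle ws^T\rangle+O(\epsilon^3),\qquad B_{22}=O(\epsilon^2).
$$

So $B$ has $D$ eigenvalues near one, and the others are $O(\epsilon)$. Because of this gap, the leading eigenspace $\tilde E$ is the graph of a map $\Theta:E\to E^\perp$ of norm $O(\epsilon)$. Its invariance reads $B_{21}+B_{22}\Theta=\Theta(B_{11}+B_{12}\Theta)$. With the isometry $U=(1+\Theta)(1+\Theta^T\Theta)^{-1/2}$ from $E$ to $\tilde E$, we obtain

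$$
\Theta=D\langle ws^T\rangle+O\big(\epsilon(\delta+\epsilon^2)\big),\qquad \hat B:=U^TBU=\Sigma+O(\epsilon^2). \tag{16}
$$

Now measure the state in units of $\sqrt{C_*}$ and time in units of $1/a$. Write the state as $y=b\,Un+y_\perp$, with $b>0$, $|n|=1$ and $y_\perp\perp\tilde E$. The frozen dynamics is exactly

$$
\begin{aligned}
n'&=\mathsf P_n\big[\hat Bn+U^T\rho_*(y)/b\big],\\
b'&=\big[n\cdot\hat Bn-m_*(|y|^2)\big]b+n\cdot U^T\rho_*(y),\\
y_\perp'&=\big[B-m_*(|y|^2)\big]y_\perp+(1-UU^T)\rho_*(y).
\end{aligned} \tag{17}
$$

*The invariant sphere.* We use the Lyapunov–Perron construction, spelled out because the constants must not depend on $N$. Let $\eta=\delta+\epsilon_*$ and $Z=(b-1,y_\perp)/\sqrt\eta$. For $|Z|\le1$, (17) has the form

$$
n'=g_\parallel(n,Z),\qquad Z'=-\Gamma Z+g_\perp(n,Z),
$$

with $\Gamma=\mathrm{diag}(2m_*'(1),1)\ge1$, $\|g_\parallel\|_{C^2}=O(\eta)$ and $\|g_\perp\|_{C^2}=O(\sqrt\eta)$. In particular, $|Z|\le1$ is forward invariant.

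Consider functions $\psi(n)$ with $\|\psi\|_{C^{1,1}}\le1$, a complete set for the sup norm. Let $\varphi_t$ be the flow of $g_\parallel(n,\psi(n))$. By Gronwall's inequality, both its $C^{1,1}$ norm and its Lipschitz constant with respect to $\psi$ are at most $Ke^{K\eta|t|}$. Hence

$$
(\mathcal T\psi)(n)=\int_0^\infty dt\,e^{-\Gamma t}g_\perp\big(\varphi_{-t}n,\psi(\varphi_{-t}n)\big)
$$

has $C^{1,1}$ norm $O(\sqrt\eta)$, and $\mathcal T$ is a contraction in the sup norm. The graph of its fixed point is an invariant sphere $y(n)$, with $\|y(n)-n\|_{C^{1,1}}=O(\eta)$.

Any trajectory in $|Z|\le1$ satisfies $|Z-\psi(n)|'\le-\frac34|Z-\psi(n)|$. The derivative of $\varphi_{-t}n(t)$ is therefore at most $K\eta e^{-(3/4-K\eta)t}$ times the initial value of $|Z-\psi(n)|$. So $\varphi_{-t}n(t)$ has a limit $n_\infty=n(0)+O(\eta)$, and the trajectory converges exponentially to $y(\varphi_tn_\infty)$.

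*The basin.* Let $q=|y_\perp|/b$. Consider an initial state with $|y|\ge1$ and $q=O(\epsilon)$. This covers the halting state and the unit sphere of $E$. While $q\le1$ and $|y|\ge\frac12$, (17) gives

$$
q'\le-\frac q2+K\epsilon_*|y|^{d-1},\qquad |n'|\le K\eta|y|^{d-1},\qquad \frac{|y|'}{|y|}=\frac1{1+q^2}-m_*(|y|^2)+O(\eta|y|^{d-1}).
$$

The last expression is positive at $|y|=\frac12$, and is below $-|y|^{2\ell}/4$ for $|y|\ge2$. Since $2\ell>d-1$, the descent to $|y|\le2$ takes bounded time and contributes $O(1)$ to $\int|y|^{d-1}dt$, however large the initial norm.

It follows that $q=O(\epsilon_*)$ at all times. After the descent, $|y|'/|y|=1-m_*(|y|^2)+O(\eta)$. The trajectory thus enters $|Z|\le1$ within a time $O(\log\eta^{-1})$, during which $n$ moves by $O(\eta\log\eta^{-1})$. As $\eta\le2\sqrt\zeta$, this proves Theorem 1(ii).

*The sphere is reachable.* Send each point of the unit sphere of $E$ to its coordinate $n$ at time $t$. This map is homotopic to the identity, so it is onto. For large $t$, independent of $N$, the evolved unit sphere therefore passes arbitrarily close to every point $y(n)$. It is approximated by Euler trajectories started from a finite net of the unit sphere, with $B$ approximated from the reachable training orbit. Lemma 1 thus applies jointly to the training orbit and the invariant sphere:

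$$
\Pi\rho_*(y)=o(1),\qquad \rho(x(\sigma))\cdot\rho_*(y)=\frac{G(Q\,x(\sigma)\cdot y)}{Q\Lambda a}+o(1). \tag{18}
$$

*The vector field.* Put $\zeta'=\kappa+\delta+\epsilon_*^2$. We have

$$
U^T\rho_*=(1+\Theta^T\Theta)^{-1/2}\big(\Pi\rho_*+\Theta^T\rho_*\big), \tag{19}
$$

which is $O(\epsilon\epsilon_*)$ on the sphere by (18). Evaluating (17) at the extrema of $|y_\perp|$ and of $b$ on this compact invariant set gives $y_\perp=O(\epsilon_*)$ and $b=1+O(\zeta')$. Since $\Pi y_\perp=O(\epsilon\epsilon_*)$, (15) gives $x(\sigma)\cdot y=s(\sigma)\cdot n+O(\zeta')$.

Insert (15) in (16) and use (18). Since $a\epsilon\epsilon_*\asymp\lambda$, we find $a\,\Theta^T\rho_*(y)=\lambda f(n)+O(\lambda\zeta')$. In the original time,

$$
\dot n=\mathsf P_n\big[a\hat Bn+\lambda f(n)\big]+O(\lambda\zeta'). \tag{20}
$$

Replacing $\hat B$ by $\Sigma$ costs $O(a\epsilon^2)=O(\lambda\epsilon/\epsilon_*)$ in both $C^0$ and $C^1$. This gives the $C^0$ bound on $\mathcal E$.

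For the $C^1$ bound we use the interpolation inequality $\|u\|_{C^1}^2\le K\|u\|_{C^0}\|u\|_{C^{1,1}}$ on the unit sphere. The contribution of $\Pi\rho_*$ in (19) is $o(1)$ in $C^0$ and bounded in $C^{1,1}$ uniformly in $N$. It is therefore $o(1)$ in $C^1$. The rest of the error in (20) is $O(\lambda\zeta')$ in $C^0$ and $O(\lambda)$ in $C^{1,1}$, hence $O(\lambda\sqrt{\zeta'})$ in $C^1$. This completes the proof of Theorem 1. ∎

## IV. Design of the stimulus

Let $\mathcal V$ be the finite-dimensional space of pairs $(\mathsf P_nH(n),S)$, where $H:\mathbb R^D\to\mathbb R^D$ is a homogeneous polynomial map of degree $d$ and $S$ is a traceless symmetric matrix. For a loop with $|s|=1$, and $\hat s$ as in (8), define

$$
\mathcal F(s)=\Big(\mathsf P_n\,\overline{\hat s\,(s\cdot n)^d},\ \ D\,\overline{ss^T}-1\Big)\in\mathcal V .
$$

**Lemma 2.** *The closure $\mathcal K$ of the range of $\mathcal F$ contains a neighbourhood of the origin.*

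*Proof.* The set $\mathcal K$ is convex. Indeed, one can concatenate many periods of two loops in any proportion, and the junctions contribute only a bounded amount to the time integrals. By approximation in $L^1$, $\mathcal K$ also contains the values of $\mathcal F$ on piecewise constant loops.

We next show that $\mathcal K$ spans $\mathcal V$. Let $s$ visit unit vectors $s_1,\dots,s_J$ cyclically, for a time $t$ each. The integral of $\hat s$ over the $j$-th visit is $(t-1)s_j+s_{j+1}+O(e^{-t})$. Viewing each $s_j$ as a constant loop, we get, as $t\to\infty$,

$$
Jt\,\mathcal F(s)-(t-1)\sum_j\mathcal F(s_j)\ \to\ \Big(\mathsf P_n\sum_js_{j+1}(s_j\cdot n)^d,\ \sum_j(Ds_js_j^T-1)\Big).
$$

The limit lies in the span of $\mathcal K$. Choose the cycle $u,v,u,v,-u,\tilde v,-u,\tilde v$ with $\tilde v=(-1)^dv$. The four transitions out of $v$ and $\tilde v$ cancel in pairs, and the limit is

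$$
4\big(\mathsf P_nv\,(u\cdot n)^d,\ Duu^T+Dvv^T-2\big).
$$

Changing $v$ to $-v$ reverses only the first entry, so each entry lies in the span separately. The fields $v(u\cdot n)^d$ span all homogeneous maps of degree $d$, and the matrices $Duu^T-1$ span the traceless symmetric ones. Hence $\mathcal K$ spans $\mathcal V$.

Finally, $\mathcal K$ is invariant under the orthogonal group of $E$. The average of any element over this group is zero, because an invariant tangent field and an invariant traceless matrix both vanish. If the origin were not interior, some non-zero linear functional would be non-negative on $\mathcal K$. Having zero average on every group orbit, it would vanish on $\mathcal K$. This contradicts the spanning property. ∎

To prove Theorem 2 we use the persistence theorem of [12]. Suppose a compact invariant $C^1$ manifold without boundary is *normally attracting*: its normal directions contract exponentially, and faster than any tangent direction. Then every sufficiently $C^1$-close vector field has a $C^1$-close normally attracting invariant manifold, which attracts a fixed neighbourhood. Each approximation below is taken fine enough for this theorem to apply and for the total error to stay below $\theta$.

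*Step 1: a polynomial field.* Rescale so that $\mathcal M\subset\{|\xi|<\frac12\}$. Let $\pi$ be the smooth nearest-point projection on $\mathcal M$. For large $K_1$, the manifold $\mathcal M$ is normally attracting for $F(\pi\xi)-K_1(\xi-\pi\xi)$. Approximate this field in $C^1$ near $\mathcal M$ by a polynomial field $F_1$.

We parametrize all perturbed manifolds by $\pi\xi\in\mathcal M$. Because $\pi$ is smooth, the fields they induce on $\mathcal M$ are $C^1$-close to $F$.

*Step 2: a quadratic field.* That quadratic systems can realize general dynamics is known [13]. We use a direct construction, with stabilizing terms of the kind used in [14]. Introduce a variable $z_\alpha$ for each monomial $\xi^\alpha$ with $1\le|\alpha|\le\max(1,\deg F_1)$. Set $z_0=1$ and $\xi_i=z_{e_i}$. The components of $F_1$ become affine functions $\Xi_i(z)$. For each $\alpha$ pick $j$ with $\alpha_j>0$, and define a quadratic field $F_2$ by

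$$
\dot z_\alpha=\sum_i\alpha_i\,z_{\alpha-e_i}\,\Xi_i(z)-K_2\,(z_\alpha-\xi_jz_{\alpha-e_j}).
$$

The deviations $u_\alpha=z_\alpha-\xi^\alpha$ obey

$$
\dot u_\alpha=\sum_i\alpha_i\,u_{\alpha-e_i}\,\Xi_i(z)-K_2(u_\alpha-\xi_ju_{\alpha-e_j}).
$$

So the graph $u=0$ is invariant and carries the dynamics $F_1$. Near it, for $|\xi|<\frac12$, the maximum norm of $u$ contracts at a rate $K_2/2$ minus a constant independent of $K_2$. For large $K_2$, the manifold of Step 1, lifted to the graph, is normally attracting for $F_2$.

*Step 3: a homogeneous field on a sphere.* Let $D-1$ be the number of variables $z_\alpha$. Write $n=(n_0,\tilde n)$, and use the chart $z=\tilde n/(\vartheta n_0)$ on $n_0>0$, with $\vartheta>0$ small. Since $d\ge2$,

$$
H(n)=\Big(0,\ \vartheta\,n_0^d\,F_2\big(\tilde n/(\vartheta n_0)\big)\Big)
$$

is a homogeneous polynomial map of degree $d$. In the chart, $\dot n=\mathsf P_nH$ reads $\dot z=n_0^{d-1}F_2(z)$, with $n_0=(1+\vartheta^2|z|^2)^{-1/2}$. As $\vartheta\to0$, this field tends to $F_2$ and the linear function $\tilde n/\vartheta$ tends to $z$, both in $C^1$ on compact sets. Fix a small $\vartheta$. Then $\mathsf P_nH$ has a normally attracting copy of the target, which is read out by the components of $\tilde n/\vartheta$ with $|\alpha|=1$.

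*Step 4: the loop.* By Lemma 2, $(\beta\,\mathsf P_nH,0)\in\mathcal K$ for some $\beta>0$. Choose a smooth loop $s_0$ with $\mathcal F(s_0)$ within $\theta'$ of this point, where $\theta'\ll\beta$. By altering it on a very short interval, we can also place $s_0(0)$ on the manifold of Step 3. Define

$$
s=\big(D\langle s_0s_0^T\rangle\big)^{-1/2}s_0 .
$$

Then $\Sigma=1$ exactly, so $\delta=0$ and the first term of (6) vanishes.

Let $C\to\infty$ at fixed $k$ and $p$. Then $\zeta\to0$, the average $\langle\cdot\rangle$ tends to the period average, and $G(Qz)/G(Q)\to z^d$. Also $s=s_0+O(\theta')$. For large $C$, Theorem 1 therefore gives

$$
\big\|\dot n/(\beta\lambda)-\mathsf P_nH\big\|_{C^1}=O(\theta'/\beta).
$$

For small $\theta'$, the persistence theorem provides the target manifold inside the invariant sphere. By Theorem 1(ii), it attracts exponentially in the full network, and its basin contains the halting state. We take $\lambda_*=\beta\lambda$, and $L$ is the readout of Step 3 divided by $\sqrt{C_*}$.

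If $k$ is adjustable, put $k=D\hat\mu(C_*)/C$. The argument only needs $C_*$ and $C/C_*$ to be large. At fixed $C_*$, the rate $\lambda$ is continuous in $C$ and tends to zero like $C^{(d-1)/2-\ell}$. Every sufficiently small $\lambda_*$ is therefore attained. ∎

## V. The sinusoidal drive

Write $n=e^{i\phi}$ and $\Omega_0=\gamma_1\omega/(\Lambda^2+\omega^2)$. From $s\,(s\cdot n)=\frac12(n+s^2n^*)$, where $n^*$ is the complex conjugate,

$$
\Sigma n=n+\frac{n^*}{1+2ip\omega},\qquad \delta=(1+4p^2\omega^2)^{-1/2}. \tag{21}
$$

Inserting the same identity in (3) gives (9). Thus $I^2\sim2C(\Lambda^2+\omega^2)$, and (10) says that $a\delta/\Omega_0\to\chi$. In particular, $\delta$ is at most of order $1/(C\Lambda)$, so Theorem 1 applies for large $C$.

We evaluate (20) up to errors small compared with $\Omega_0$. For $d=2$ we have $\lambda\asymp Q\Omega_0$, with

$$
Q\asymp C^{(1+1/\ell)/2},\qquad \kappa\asymp C^{1-\ell},\qquad \epsilon_*^2\asymp C^{1/\ell-2}.
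$$

Hence $Q\zeta'\to0$, and the remainder in (20) is negligible.

*The drift.* Wrapped on one period, the weight in $\langle\cdot\rangle$ is uniform up to a relative error $O(\delta)$. We may therefore use the period average in (7). The quadratic part of $G$ then drops out, because $s$ changes sign after half a period. The linear part gives $\lambda f(n)=\gamma_1n/(\Lambda-i\omega)$, whose tangential component is $\Omega_0$.

*The anisotropy.* We must show that the $O(\epsilon^2)$ term in (16) is isotropic to the accuracy needed. Each Euler iterate for (13) is a linear combination of basis vectors of $E$ and earlier values of $\rho$, with coefficients continuous in the earlier scalar products. By Lemma 1 and induction, all scalar products have deterministic limits. The same then holds for $x(\tau)\cdot x(\sigma)$, since the Euler approximation is uniform in $N$.

Shifting the starting time of the scheme only rotates the basis of $E$. The limit is therefore an even function of $\tau-\sigma$, within $O(\epsilon)$ of $\cos[\omega(\tau-\sigma)/\Lambda]$.

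The non-zero eigenvalues of $B_0=2\,\overline{xx^T}$ are those of the integral operator with kernel $2x(\tau)\cdot x(\sigma)$ and the period average as measure. In the limit this is a convolution with an even kernel, whose first sine and cosine modes share an eigenvalue. So the two leading eigenvalues of $B_0$ equal a common value $b_0$, up to $o(1)$.

The estimate on the wrapped weight gives $B-B_0=(\Sigma-1)\Pi+O(\delta\epsilon)$. The leading planes of $B$ and $B_0$ thus differ by $O(\delta)$, which implies $U^TB_0U=b_0+O(\delta^2)$. Consequently

$$
\hat B=(b_0-1)+\Sigma+O\big(\delta(\delta+\epsilon)\big).
$$

The scalar term is removed by $\mathsf P_n$. The error, multiplied by $a$, is negligible compared with $\Omega_0$.

*Conclusion.* By (20) and (21), the phase obeys the Adler equation

$$
\dot\phi=\Omega_0\big[1-\chi\sin(2\phi+\phi_0)+e(\phi)\big],\qquad \phi_0=\arctan(2p\omega),
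$$

where the bound on $\sup|e|$ tends to zero as $C\to\infty$.

If $\chi>1$, the right-hand side changes sign, so every trajectory on the invariant circle converges to a fixed point. If $\chi<1$, it is positive, so the circle is a periodic orbit. Its period is $T^*=\oint d\phi/\dot\phi\sim2\pi/(\Omega_0\sqrt{1-\chi^2})$, and $|x|^2\sim C_*$ along it. Theorem 1(ii) gives the exponential stability of this orbit and, in both cases, the convergence of the trajectory issued from the halting state. This proves Theorem 3. ∎
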